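\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{times,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\trdeg}{tr\,deg_{\mathbb C}}

\title{Ample neighborhoods with few functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Falla Luza, Loray and Pereira proved that a projective manifold of dimension $n$
embeds with ample normal bundle in complex manifolds of any dimension $m\ge 2n$
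whose function fields have any prescribed transcendence degree $\ell\le m$, and
that for $\ell=0$ one can also exclude foliations, webs and large subvarieties.
We give a short and self-contained proof. The extension theorems and the theorems
on generic foliations quoted in the original argument are replaced by a B\'ezout
estimate, Bott's vanishing argument, and one explicit differential equation.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $Y$ be a connected compact submanifold of a complex manifold $X$, and write
$\C(X,Y)$ for the field of meromorphic functions defined on some neighborhood of $Y$.

If $Y$ has positive dimension and ample normal bundle, then
$\trdeg\C(X,Y)\le\dim X$ by work of Andreotti \cite{And} and Hartshorne \cite{Har}.
Falla Luza and Loray \cite{FL} discovered that $\C(X,Y)$ can nevertheless be reduced
to the constants, already for rational curves in surfaces. Further non-algebraic
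neighborhoods of curves are built in \cite{Lv,FLS,FR}. For $Y$ of arbitrary
dimension, the only construction we know is due to Falla Luza, Loray and Pereira.
Our purpose is to give a simpler proof of their result \cite[Theorem A]{FLP}.

\begin{THM}\label{THM:A}
Let $Y$ be a connected projective manifold of dimension $n\ge1$, and let $m,\ell$ be
integers with $m\ge 2n$ and $0\le\ell\le m$. Then $Y$ embeds, with ample normal
bundle, in a complex manifold $X$ of dimension $m$ such that $\trdeg\C(X,Y)=\ell$.
If $\ell=0$, then $X$ can be chosen so that no connected neighborhood of $Y$ carries
\begin{enumerate}
\item a singular foliation or web of dimension $k$ with $0<k<m$; or
\item a proper irreducible subvariety of dimension at least $m-n+1$ that meets $Y$.
\end{enumerate}
\end{THM}

In \cite{FLP} the bound in (2) is printed as $n+1$. The two bounds agree when $m=2n$.
When $m>2n$ the printed bound cannot be taken literally, since a small ball of dimension
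$m-n\ge n+1$ transverse to $Y$ is a closed submanifold of a suitable neighborhood of $Y$.
Thus $m-n+1$ is optimal, and it is the bound that \cite[Lemma 3.4]{FLP} provides.
For compact subvarieties the bound $n+1$ holds for every $m$, see Remark \ref{R:compact}.

We keep the construction of \cite{FLP}, which rests on an idea attributed to Haefliger:
$X$ is the local leaf space, along $Y$, of a foliation by curves on $\PP^{m+1}$. What we
simplify is the proof that $X$ has the stated properties. In \cite{FLP} this is deduced
from the theorem of Hironaka and Matsumura on formal functions \cite{HM}, the
continuation theorem of Rossi and Chow \cite{Ros,Chow}, Bonnet's theorem on first
integrals \cite{Bon}, and Pereira's theorem on characteristic varieties \cite{Per}. The
last of these depends in turn on the generalization of Jouanolou's theorem \cite{Jou} by
Lunts \cite{Lu} and by Coutinho and Pereira \cite{CP}. None of these results is used
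here. Three observations take their place.

First, nothing has to be extended to $\PP^{m+1}$. It is enough to know the dimension of
a Zariski closure, and one estimate gives it for functions, subvarieties and webs at once
(Lemma \ref{L:closure}). Second, Jouanolou's theorem in all dimensions reduces to a single
quadratic vector field, which is integrated by exponentials (Lemma \ref{L:dense}).
Third, once there are no invariant subvarieties, Bott's vanishing argument on a
hyperplane shows that there are no webs (Proposition \ref{P:generic}).

The conclusions of Sections \ref{S:extension} and \ref{S:transcendence} are essentially
known, and the proofs borrow from earlier work. Bounding a Zariski closure by orders of
vanishing is Siegel's method, used in \cite{And,Har,Bost}. Forcing an invariant
subvariety through a singular point, and then moving that point in an irreducible family,
is the strategy of \cite{CP}. The use of non-resonant singularities and of the invariance
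of the discriminant of a web follows \cite{Per}, where the argument is completed by an
analysis of holonomy and of normal forms of distributions that we do not need.

\section{Extension}\label{S:extension}

\subsection{Conventions}
Throughout, $N=m+1\ge3$. Subvarieties are closed reduced analytic subsets. We use
freely the theorems of B\'ezout and Remmert, Chow's theorem that compact analytic subsets
of a projective space are algebraic, and the ampleness of $T_{\PP^N}$ and of its quotient
bundles.

A subvariety is \emph{invariant} by a vector field if its ideal is stable under the
corresponding derivation. Equivalently, the field is tangent to its smooth locus, or the
local flow preserves it. Irreducible components of an invariant subvariety are invariant,
and so is its Zariski closure when the vector field is algebraic.

By a \emph{web} of dimension $k$ on a connected complex manifold $X$ we mean an
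irreducible subvariety $\Gamma\subset\Gr(k,T_X)$ of dimension $\dim X$ which contains the
field of tangent planes of a nonsingular foliation defined on some open subset of $X$.
We call such a local foliation a \emph{sheet} of $\Gamma$. The projection $\Gamma\to X$ is
proper, hence surjective, and it is an immersion at the general point. A singular
foliation or web in the usual sense gives such a $\Gamma$: take a component of the closure
of its set of tangent planes.

\subsection{Zariski closures}
The lemma below will be applied with $Z$ equal to $\PP^N$, to $\PP^N\times\PP^1$, and to a
Grassmann bundle.

\begin{lemma}\label{L:closure}
Let $Y\subset\PP^N$ be a projective submanifold of dimension $n$, let $U$ be a Euclidean
open neighborhood of $Y$, and let $p:Z\to\PP^N$ be a morphism from a projective manifold.
Let $V$ be an irreducible subvariety of $p^{-1}(U)$ of dimension $d>N-n$. If $p(V)$ meets
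$Y$ and $p|_V$ is an immersion at the general point, then the Zariski closure of $V$ in
$Z$ has dimension $d$.
\end{lemma}

\begin{proof}
The translates $gY$ contained in $U$, with $g\in\Aut(\PP^N)$, cover a neighborhood of $Y$.
So there is a smooth point $a\in V$, at which $p|_V$ is an immersion, such that $x=p(a)$
lies on one of them. The stabilizer of $x$ contains the linear group of an affine chart
centered at $x$. Perturbing $g$ by this group, we make $gY$ transverse to $p|_V$ at $a$.
Then $V\cap p^{-1}(gY)$ is smooth at $a$, of dimension $d+n-N\ge1$. Perturbing $g$ again,
we can move a nonzero tangent vector of this intersection to any nearby vector
$\xi\in T_aV$, keeping transversality. The intersection is compact, hence algebraic.
Fix an embedding of $Z$ in a projective space and cut by a suitable linear subspace. We
find, for every $\xi$ in a nonempty open subset of $T_aV$, an irreducible projective curve
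contained in $V$, smooth at $a$ and tangent to $\xi$. By Baire's theorem there is an
integer $D$ such that the vectors $\xi$ for which this curve has degree at most $D$ are
Zariski dense in $T_aV$.

Let $F$ be a form of degree $k$ that does not vanish identically on $V$, and let $\nu$ be
the order of $F|_V$ at $a$. The initial form of $F|_V$ is nonzero on one of these vectors.
So $F$ has order exactly $\nu$ on a curve of degree at most $D$, and $\nu\le kD$ by
B\'ezout's theorem. Hence $F|_V$ is determined by its jet of order $kD$ at $a$. The Hilbert
function of the Zariski closure of $V$ is therefore at most $\binom{kD+d}{d}=O(k^d)$.
\end{proof}

\section{Transcendence}\label{S:transcendence}

In this section we produce the foliation needed for the case $\ell=0$.

\subsection{Bott's vanishing argument}
We need the argument of \cite{Bott} for subvarieties that may be singular.

\begin{lemma}\label{L:Bott}
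Let $\G$ be a nonsingular foliation of positive codimension on an open set
$M\subset\PP^N$, and let $V\subset M$ be a compact irreducible subvariety of dimension
$k\ge1$. Then $T_xV\cap T_x\G=0$ for some smooth point $x$ of $V$.
\end{lemma}

\begin{proof}
Cover $M$ by open sets on which $\G$ is defined by submersions, and let $(\rho_j)$ be a
subordinate partition of unity. The transition functions $g_{ij}$ of
$L=\det(T_M/T_\G)$ are the Jacobians of the changes of transverse coordinates, so the
forms $d\log g_{ij}$ vanish on $T_\G$. Up to a nonzero constant, $c_1(L)$ is represented
by the form given on the $i$-th open set by
\[
\Omega=\sum_j d\rho_j\wedge d\log g_{ij}.
\]
If $T_xV\cap T_x\G\ne0$, then any $k$ of the forms $d\log g_{ij}$ are linearly dependent
on $T_xV$, so $\Omega^k$ vanishes on $T_xV$. If this happened at every smooth point, we
would get $\int_Vc_1(L)^k=0$. But $L|_V$ is ample, being the determinant of a quotient of
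$T_{\PP^N}|_V$.
\end{proof}

\subsection{Separatrices}
A zero of a vector field in $N$ variables is \emph{non-resonant} if the $N$ eigenvalues
of the linear part are linearly independent over $\Q$. Such a zero is isolated. A
\emph{separatrix} is a smooth invariant formal curve through the zero. Both notions are
unchanged when the field is multiplied by a unit.

\begin{lemma}\label{L:axes}
At a non-resonant zero there are exactly $N$ separatrices, one tangent to each
eigendirection. Every invariant subvariety of positive dimension at this point contains
one of them.
\end{lemma}

\begin{proof}
By Poincar\'e's formal linearization theorem \cite[\S4]{IY}, at a non-resonant zero
there are formal coordinates in which the field is $v=\sum\lambda_iu_i\partial_{u_i}$. Let
$J$ be an invariant ideal of $\C[[u]]$, and let $\mathfrak m$ be the maximal ideal. The
monomials are eigenvectors of $v$ with distinct eigenvalues. So a monomial occurring in an
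element of $J$ belongs to $J+\mathfrak m^k$ for all $k$, and hence to $J$. Consequently,
either $J$ vanishes on a coordinate axis, or it contains a power of every $u_i$ and has
finite codimension. Applying this to the ideal of a separatrix shows that the separatrices
are the axes. Applying it to the ideal of a subvariety gives the second claim.
\end{proof}

Set $E=H^0(\PP^N,T_{\PP^N}(1))$. In an affine chart the elements of $E$ are polynomial
vector fields, and by the Euler sequence every field of degree at most two occurs.

\begin{lemma}\label{L:dense}
For almost every $v\in E$, all the zeros of $v$ are non-resonant and all their
separatrices are Zariski dense in $\PP^N$.
\end{lemma}

\begin{proof}
Let $I$ be the set of triples $(x,L,v)$ such that $v(x)=0$ and the line
$L\subset T_x\PP^N$ is an eigendirection of $v$ at $x$. These are $2N-1$ independent
linear conditions on $v$. So $I$ is a vector bundle over the $(2N-1)$-dimensional manifold
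of tangent lines of $\PP^N$, and $\dim I=\dim E$. Call a triple \emph{good} if $x$ is
non-resonant and the separatrix tangent to $L$ is Zariski dense. It suffices to show that
the bad triples form a null set in $I$, for then their image in $E$ is a null set. Since
$\mathrm{GL}_{N+1}(\C)$ acts on $I$, preserves goodness and is transitive on the base, it
suffices by Fubini's theorem to treat one fiber. We take the fiber $E_0$ for which $x$ is
the origin of $\C^N$ and $L=\C e_1$.

For $v\in E_0$ put $A=Dv(0)$ and write $Ae_1=\lambda e_1$. Every matrix with eigenvector
$e_1$ occurs, so the origin is non-resonant for almost every $v\in E_0$. The separatrix
tangent to $e_1$ is then parametrized by the formal solution of
\begin{equation}\label{E:gamma}
\lambda t\,\gamma'(t)=v(\gamma(t)),\qquad \gamma(t)=te_1+\sum_{k\ge2}c_kt^k .
\end{equation}
Indeed, this equation expresses $(k\lambda-A)c_k$ as a polynomial in
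$c_2,\dots,c_{k-1}$ and the coefficients of $v$. Thus the $c_k$ are rational functions on
$E_0$, regular at every $v$ for which all the matrices $k\lambda-A$, $k\ge2$, are
invertible. This includes every non-resonant $v$. It also includes
\[
v_0=x_1\Big(\partial_{x_1}+\sum_{i=2}^N\mu_i(x_1+x_i)\,\partial_{x_i}\Big),
\]
for which $\lambda=1$ and $A=\mathrm{diag}(1,0,\dots,0)$. For $v_0$ the solution of
\eqref{E:gamma} is
\[
\gamma_1=t,\qquad \gamma_i=\frac{e^{\mu_it}-1}{\mu_i}-t\quad(2\le i\le N).
\]
Choose the $\mu_i$ linearly independent over $\Q$. Then these $N$ series are algebraically
independent, because exponentials with distinct exponents are linearly independent over
$\C[t]$.

Hence, for each $D$, the matrix of Taylor coefficients of the monomials of degree at most
$D$ in $\gamma_1,\dots,\gamma_N$ has a maximal minor that is nonzero at $v_0$. This minor
is a nonzero rational function on $E_0$. For almost every $v\in E_0$ none of these countably
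many minors vanishes, and then no nonzero polynomial vanishes on $\gamma$.
\end{proof}

\subsection{Invariant subvarieties and webs}
The three lemmas combine as follows.

\begin{prop}\label{P:generic}
There is a foliation by curves $\F$ on $\PP^N$, with finitely many singular points, such
that
\begin{enumerate}
\item every invariant subvariety of $\PP^N$, other than $\PP^N$, is finite; and
\item no web on $\PP^N$ of dimension $k$, with $2\le k<N$, has a sheet tangent to $\F$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\F$ be defined by a section $v$ as in Lemma \ref{L:dense}. An irreducible invariant
subvariety of positive dimension meets $\sing(\F)$, by Lemma \ref{L:Bott}. So it contains
a separatrix, by Lemma \ref{L:axes}, and it is therefore equal to $\PP^N$. This proves (1).

Suppose that $\Gamma\subset\Gr(k,T_{\PP^N})$ is a web as in (2). In any affine chart, the
local flow of $v$ preserves the given sheet, since it moves points within its leaves. So
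the natural lift of $v$ to the Grassmann bundle is tangent to $\Gamma$ along an open
subset, and hence everywhere. Let $B\subset\PP^N$ be the image of the set of points where
$\Gamma\to\PP^N$ is not a local biholomorphism. It is a proper subvariety, and the local
flows of $v$ preserve it. By (1), $B$ is finite.

Over the simply connected manifold $\PP^N\setminus B$, the irreducible variety $\Gamma$
is a connected unramified covering, hence a section. This field of $k$-planes is
integrable on an open set, hence everywhere. It defines a nonsingular foliation $\G$ on
$\PP^N\setminus B$. Let $H$ be a hyperplane disjoint from $B$. Since $k\ge2$, we have
$T_xH\cap T_x\G\ne0$ for every $x\in H$, which contradicts Lemma \ref{L:Bott}.
\end{proof}

\section{Construction}

\subsection{The leaf space}
The construction below is that of \cite[Proposition 3.1 and Lemma 3.5]{FLP}. We include a
proof. It is the only place where the inequality $m\ge2n$ is needed in full.

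\begin{prop}\label{P:leaf}
Let $Y$, $n$ and $m$ be as in Theorem \ref{THM:A}, and let $\F$ be a foliation by curves
on $\PP^N$ with finitely many singular points. There are an embedding $Y\subset\PP^N$, a
neighborhood $U$ of $Y$, a connected $m$-dimensional complex manifold $X$ containing $Y$
with ample normal bundle, and a holomorphic submersion $\pi:U\to X$ such that $\pi$ is the
identity on $Y$ and is a smooth disc bundle whose fibers lie in leaves of $\F$.
\end{prop}

\begin{proof}
Since $N\ge2n+1$, a general projection embeds $Y$ in $\PP^N$. The group $G=\Aut(\PP^N)$
acts transitively on the $(2N-1)$-dimensional manifold of tangent lines of $\PP^N$. The
lines tangent to $Y$ form a subvariety $\Sigma_Y$ of dimension $2n-1$. The lines tangent
to $\F$, together with all lines at its singular points, form a subvariety $\Sigma_\F$ of
dimension $N$. So the pairs $(g,L)\in G\times\Sigma_Y$ with $gL\in\Sigma_\F$ form a variety
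of dimension $\dim G+2n-N<\dim G$. After a general translation, $Y$ therefore avoids
$\sing(\F)$ and is nowhere tangent to $\F$.

Fix a Hermitian metric on $\PP^N$, and let $X$ be the image under the exponential map of a
small disc bundle in $(T_Y\oplus T_\F|_Y)^\perp$. It is a real submanifold of dimension
$2m$, containing $Y$ and transverse to $\F$. The local submersions defining $\F$ restrict
to charts on $X$ with holomorphic transitions. This makes $X$ a complex manifold and $Y$ a
complex submanifold.

The exponential map of the leaves is a smooth map from a neighborhood of the zero section
of $T_\F|_X$ to $\PP^N$. It is the identity on $Y$ and a local diffeomorphism at each
point of $Y$. After shrinking $X$, it therefore identifies a small disc bundle with a
neighborhood $U$ of $Y$. Let $\pi$ be the bundle projection. Near a point of $Y$ we have
$\pi=(f|_X)^{-1}\circ f$, where $f$ is a submersion defining $\F$. So, after shrinking
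again, $\pi$ is a holomorphic submersion. Its differential exhibits the normal bundle of
$Y$ in $X$ as a quotient of $T_{\PP^N}|_Y$, so this bundle is ample.
\end{proof}

These properties persist when $X$ is replaced by a smaller connected neighborhood of $Y$
and $U$ by its preimage. We will do this without comment. Since the fibers of $\pi$ are
connected, preimages of irreducible subvarieties are irreducible, and meromorphic first
integrals of $\F|_U$ descend to $X$.

\subsection{Proof of Theorem \ref{THM:A}}
Suppose first that $\ell\ge1$, and put $r=N-\ell\ge1$. As in \cite{FLP}, we use a linear
vector field $v=\sum\lambda_ix_i\partial_{x_i}$. Take $\lambda_1,\dots,\lambda_r$ linearly
independent over $\Q$, and $\lambda_{r+j}=(j+1)\lambda_1$ for $1\le j\le\ell$. The
$\lambda_i$ are distinct and nonzero, so $v$ has finitely many zeros on $\PP^N$. Apply
Proposition \ref{P:leaf} to the foliation defined by $v$, and set
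$K=\pi^*\C(X,Y)\subset\C(\PP^N,Y)$. The field $K$ contains the $\ell$ algebraically
independent first integrals $x_{r+j}/x_1^{j+1}$, so $\trdeg K\ge\ell$.

For the reverse inequality, apply Lemma \ref{L:closure} to the graph in $U\times\PP^1$ of
an element of $K$. It shows that this element is algebraic over $\C(x_1,\dots,x_N)$. Hence
$\trdeg K(x_1,\dots,x_N)=N$. On the other hand, $v$ is a $K$-linear operator on this field,
and the monomials in $x_1,\dots,x_r$ are eigenvectors with distinct eigenvalues. So
$x_1,\dots,x_r$ are algebraically independent over $K$, and $\trdeg K\le N-r=\ell$.

Suppose now that $\ell=0$. Apply Proposition \ref{P:leaf} to the foliation $\F$ of
Proposition \ref{P:generic}.

Let $S\subsetneq X$ be an irreducible subvariety that meets $Y$, with $\dim S>m-n$. Then
$\pi^{-1}(S)$ is invariant by $\F$, and $N-n<\dim\pi^{-1}(S)<N$. By Lemma
\ref{L:closure}, its Zariski closure is an invariant subvariety of the same dimension.
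This contradicts Proposition \ref{P:generic}(1).

Let $\Gamma$ be a web of dimension $k$ on $X$, with $0<k<m$. Its pull-back
\[
V=\big\{(u,(d\pi_u)^{-1}P)\ :\ u\in U,\ (\pi(u),P)\in\Gamma\big\}\subset\Gr(k+1,T_U)
\]
is a web on $U$ with a sheet tangent to $\F$. By Lemma \ref{L:closure}, the Zariski
closure of $V$ in $\Gr(k+1,T_{\PP^N})$ has dimension $N$, so it is a web on $\PP^N$ with
the same sheet. Since $2\le k+1<N$, this contradicts Proposition \ref{P:generic}(2).

Finally, the level sets of a non-constant meromorphic function would define a foliation
of dimension $m-1\ge1$. Hence $\C(X,Y)=\C$. \qed

\begin{remark}\label{R:compact}
If the disc bundle $X$ of Proposition \ref{P:leaf} is small enough, it contains no compact
subvariety of dimension $k\ge n+1$. Indeed, let $\omega$ be the restriction of the
Fubini--Study form to $X\subset\PP^N$. At the points of $Y$, the tangent space of $X$ is a
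complex subspace of $T_{\PP^N}$ and carries the induced complex structure. So $\omega^k$
is positive on the complex $k$-planes tangent to $X$ along $Y$, and hence near $Y$. But
$\omega^k$ is exact, because $X$ retracts onto $Y$. Its integral over a compact subvariety
of dimension $k$ would thus be both positive and zero.
\end{remark}

\end{document}
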